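\documentclass[11pt]{amsart}
\usepackage{amssymb,mathtools}
\usepackage[a4paper,margin=2.7cm]{geometry}
\usepackage{hyperref}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{proposition}[lemma]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\numberwithin{equation}{section}
\DeclareMathOperator*{\E}{\mathbb{E}}
\DeclareMathOperator{\lc}{lc}
\newcommand{\Eb}{\overline{\mathbb E}}
\newcommand{\N}{\mathbb N}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\CC}{\mathcal C}
\newcommand{\CD}{\mathcal D}
\newcommand{\CF}{\mathcal F}
\newcommand{\CH}{\mathcal H}
\newcommand{\CP}{\mathcal P}
\newcommand{\CQ}{\mathcal Q}
\newcommand{\CR}{\mathcal R}
\newcommand{\ba}{\mathbf a}
\newcommand{\bz}{\mathbf z}
\newcommand{\eps}{\epsilon}
\newcommand{\nn}[1]{\lvert\!|\!|#1|\!|\!\rvert}
\newcommand{\bx}[1]{\langle#1\rangle}
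\newcommand{\fl}[1]{\lfloor#1\rfloor}
\newcommand{\step}[1]{\par\smallskip\noindent\textbf{#1}}

\title{A short proof of the seminorm estimates for Hardy sequences}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Donoso, Koutsogiannis, Kuca, Sun and Tsinas showed that multiple ergodic averages of commuting transformations along Hardy sequences are controlled, with polynomial bounds, by generalized box seminorms. We give a short elementary proof of this theorem in its full form. Each van der Corput step is taken at a scale adapted to the polynomial it removes, and the one parameter it creates is eliminated by exchanging two averages. We also derive their Host--Kra seminorm estimates for pairwise independent Hardy sequences. For subfractional iterates, this includes a replacement for one step of the original argument.
\end{abstract}

\maketitle
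\tableofcontents

\section{Introduction}

Ever since Furstenberg \cite{Fu77} proved Szemer\'edi's theorem by ergodic means, the analysis of a multiple ergodic average has usually begun with a search for a seminorm that controls it. We consider the averages
\begin{equation}\label{E:avg}
\E_{n\in[N]}c_n\cdot T^{\fl{\ba_1(n)}}f_1\cdots T^{\fl{\ba_\ell(n)}}f_\ell .
\end{equation}
Here $(X,\mu,T_1,\dots,T_k)$ is a \emph{system}, that is, a standard probability space with commuting invertible measure-preserving transformations, and $T^{\fl{\ba}}=\prod_iT_i^{\fl{a_i}}$. The coordinates of each $\ba_j$ lie in the class $\CH$ of functions of polynomial growth from a fixed Hardy field, which we may assume to contain $\R(t)$.

Seminorm estimates for linear iterates go back to Host and Kra \cite{HK05} and Host \cite{H09}. Integer polynomials were treated in \cite{CFH11,DFKS24,FK25}, Hardy sequences of different growth in \cite{Fr10,Fr15}, and Hardy sequences for a single transformation in \cite{Ts23}. The general case is due to Donoso, Koutsogiannis, Kuca, Sun and Tsinas \cite{DKKST}. Their estimates are the starting point of \cite{DKKST25,FKc}; see also the survey \cite{Ku26}. We know of no other proof of them, and our aim is to give a short one.

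\subsection{Seminorm estimates}
The directions of the controlling seminorm are leading coefficients, in the following sense.

\begin{definition}[Generators and leading coefficients]
A set $\CQ$ of \emph{generators} consists of $t,\dots,t^d$ and of positive functions $g_1\prec\dots\prec g_m\prec t^d$ in $\CH$ that are \emph{strongly nonpolynomial}: $t^e\prec g_i\prec t^{e+1}$ for some integer $e\geq0$. A generator is \emph{slow} if it is $\prec t^\delta$ for all $\delta>0$, and \emph{fast} otherwise. We list first the slow $g_i$, then $t,\dots,t^d$, then the fast $g_i$. If $b$ is a linear combination of generators plus a convergent function, its \emph{leading generator} is the last one that occurs in it, and $\lc(b)$ is the coefficient of this generator.
\end{definition}

Any finitely many elements of $\CH$ have this form for some $\CQ$. To see this, add $1,t,\dots,t^d$ to their span and choose a basis with distinct growth rates that contains these monomials.

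Let $\CC$ denote complex conjugation. For $\gamma_1,\dots,\gamma_s\in\R^k$, the generalized box seminorm of \cite{DKKST} is given by
\begin{equation}\label{E:plus}
\big(\nn f^+_{\gamma_1,\dots,\gamma_s}\big)^{2^{s+1}}=\E_{m_1^0,m_1^1\in\Z}\cdots\E_{m_s^0,m_s^1\in\Z}\Big|\int\prod_{\eps\in\{0,1\}^s}\CC^{|\eps|}T^{\fl{m_1^{\eps_1}\gamma_1}+\dots+\fl{m_s^{\eps_s}\gamma_s}}f\,d\mu\Big|^2,
\end{equation}
where each average is a limit of averages over $[-M_i,M_i]$. Our bounds hold for every truncation, so we never use the existence of these limits. We write $\gamma^s$ for $s$ copies of $\gamma$. The main result of \cite{DKKST}, stated there as Theorem 1.15 and in precise form as Theorem 10.1, is the following.

\begin{theorem}[Generalized box seminorm estimates]\label{T:box}
Given $\ell$ and $\CQ$, there exist $s,C\in\N$ with the following property. Let $\ba_1,\dots,\ba_\ell\in\CH^k$ be $\R^k$-linear combinations of $\CQ$ plus convergent functions, and let $\ba_0=0$. Suppose that $\ba_1-\ba_j$ has a coordinate growing faster than $\log$ for every $j\neq1$, and put $\gamma_j=\lc(\ba_1-\ba_j)$. Then for every system and every $1$-bounded $f_1$,
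\[
\limsup_{N\to\infty}\ \sup_{|f_2|,\dots,|f_\ell|\leq1}\ \sup_{|c_n|\leq1}\Big\|\E_{n\in[N]}c_n\prod_{j=1}^\ell T^{\fl{\ba_j(n)}}f_j\Big\|_2^C\ll_{k,\ell,\CQ}\nn{f_1}^+_{\gamma_0^s,\gamma_2^s,\dots,\gamma_\ell^s}.
\]
\end{theorem}

Call $a_1,\dots,a_\ell\in\CH$ \emph{pairwise independent} if every nontrivial real combination of at most two of them grows faster than $\log$. We also prove \cite[Theorem 1.16]{DKKST}, from which the joint ergodicity results of that paper are deduced in its Section 12.

\begin{theorem}[Host--Kra seminorm estimates]\label{T:HK}
If $a_1,\dots,a_\ell\in\CH$ are pairwise independent, then there exist $s,C\in\N$ such that for every system $(X,\mu,T_1,\dots,T_\ell)$ and all $1$-bounded $f_1,\dots,f_\ell$,
\[
\limsup_{N\to\infty}\Big\|\E_{n\in[N]}\prod_{j=1}^\ell T_j^{\fl{a_j(n)}}f_j\Big\|_2^C\leq C\min_{j}\nn{f_j}_{s,T_j}.
\]
\end{theorem}

\subsection{Outline of the paper and new ideas}
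Theorem \ref{T:box} is proved in Sections \ref{S:lin}--\ref{S:Hardy}, using only textbook facts about box seminorms and Hardy fields. As in \cite{Ko18}, we remove the integer parts by passing to the suspension flow. As in \cite{Fr10,Ts23,DKKST}, we expand the iterates into polynomials on short intervals and apply Bergelson's PET induction \cite{Be87}. The saving comes from two changes to that induction.

\subsubsection{Adapted steps}
Taylor polynomials of different Hardy functions have leading coefficients of very different sizes. In \cite{DKKST} they are all rescaled by one change of variables. This requires a simultaneous approximation theorem, followed by a second round of PET and concatenation. We let each polynomial carry its own scale, and remove it by a van der Corput step at that scale. The only property we track is that each polynomial has a \emph{direction} (Definition \ref{D:dir}), and this property survives each step. Slow iterates are removed beforehand in the same way.

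\subsubsection{Concatenation in one parameter}
Concatenation originates with Tao and Ziegler \cite{TZ16} and was made quantitative in \cite{PP24,KKL24}. In \cite{DKKST} it is applied after PET has finished, when the directions are multilinear forms in many parameters. We apply it after every step. The directions then have the form $u_i+nw$, with one parameter $n$ and a common $w$. Averaging over $n$ first gives a linear average along $w$, which is easy to bound (Lemma \ref{L:concat}).

\subsubsection{Host--Kra estimates}
Section \ref{S:HK} derives Theorem \ref{T:HK} by the seminorm smoothing of Frantzikinakis and Kuca \cite{FK25}. This strategy is also that of \cite{DKKST}; working with flows shortens it. The bound by $\nn{f_j}_{s,T_j}$ needs a further argument only when $a_j$ has a slow leading generator. In that case \cite{DKKST} applies a lemma in a range where it fails. Appendix \ref{A} explains this and gives a different argument, based on the Host--Kra structure theorem. The appendix plays no part in Theorem \ref{T:box}.

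\section{Notation and background}

\subsection{Basic notation}
We write $[N]=\{1,\dots,N\}$, $\Eb_m=\limsup_{M\to\infty}\E_{m\in[M]}$ and $\partial_hp(n)=p(n+h)-p(n)$. The relation $a\prec b$ means $a/b\to0$. For bounded nonnegative quantities, $A\lesssim B$ means $A^C\leq CB$ with $C$ independent of the system and the functions. This relation is transitive, and by H\"older's inequality it can be averaged.

\subsection{Hardy functions}
If $h$ lies in the Hardy field and $|h|$ lies between two powers of $t$, then $th'/h$ has a finite limit $c$, the \emph{fractional degree} of $h$. Consequently $|h(t)|=t^{c+o(1)}$ and $h(t+o(t))\sim h(t)$. Every derivative of a strongly nonpolynomial function tends to $0$ or $\pm\infty$. So if $g\prec\tilde g$ are strongly nonpolynomial and $g$ has fractional degree $c$, L'H\^opital's rule gives:
\begin{equation}\label{E:Hardy}
g^{(r)}\text{ has fractional degree }c-r,\qquad g^{(r)}\prec\tilde g^{(r)},\qquad t|g'(t)|\to\infty\ \text{ if }g\succ\log.
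\end{equation}

\subsection{Flows and box seminorms}
A \emph{flow} is a measurable measure-preserving action $(S^v)$ of a Euclidean space on a standard probability space. It is continuous on $L^1$. Put $\Delta_vf=f\cdot S^v\bar f$. Let $K$ be a finite list of subgroups, each of the form $\Z w$ or $\R w$; we abbreviate $\Z w$ to $w$. Define
\[
\bx f_\emptyset=\int f,\qquad \bx f_{K,W}=\E_{h\in W}\bx{\Delta_hf}_K,\qquad \nn f_K=\bx f_K^{1/2^{|K|}}\quad(K\neq\emptyset).
\]
We use the following standard facts \cite{H09}, which hold for lines with the same proofs.
\begin{enumerate}
\item The average over $W$ converges along any intervals of growing length, also with $h-h'$ in place of $h$. Iterated limits may be replaced by a limit over cubes.
\item $\nn\cdot_K$ is a seminorm, invariant under the flow and under conjugation, and it obeys the Gowers--Cauchy--Schwarz inequality. It does not depend on the order of $K$, does not decrease when $K$ is extended, and is at least $|\int f|$.
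\item There is a flow on $X^{2^{|K|}}$ such that $\bx f_{K,K'}=\bx{f_K}_{K'}$ for all $K'$, where $f_K=\bigotimes_\eps\CC^{|\eps|}f$.
\end{enumerate}
By the mean ergodic theorem, $\bx g_W\leq\|\E_{h\in J}S^hg\|_2^2$ for each finite $J\subseteq W$. Applying this to $f_K$ gives
\begin{equation}\label{E:finite}
\bx f_{K,W}\leq\E_{h,h'\in J}\bx{\Delta_{h'-h}f}_K .
\end{equation}
If $K\neq\emptyset$, then the terms $\bx{\Delta_hf}_K$ are nonnegative. Hence, for $1$-bounded $f$ and $c\in\N$,
\begin{equation}\label{E:easy}
\Eb_m\nn{\Delta_{\pm mw}f}_K\leq\nn f_{K,w},\qquad \bx f_{K,cw}\leq c\,\bx f_{K,w}.
\end{equation}

\subsection{Variable objects}
Fix a nonprincipal ultrafilter on $\N$. A \emph{variable} number, interval, map or function is a sequence of such objects indexed by $N$. Limits and $o(1)$ terms involving them are taken along the ultrafilter. A statement about them is true if it holds for a set of $N$ in the ultrafilter. Since the ultrafilter is arbitrary, our bounds on limits are bounds on upper limits.

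Until the end of Section \ref{S:Hardy}, $S$ is an action of $\R^k\times Z$, where $Z$ is a Euclidean space. We let $\pi$ be the projection onto $\R^k$, and $f$ a non-variable, $1$-bounded, $Z$-invariant function. For Theorem \ref{T:box} one may take $Z=0$.

A variable function $(f_N)$ is \emph{admissible} if it is $1$-bounded and $\sup_N\|S^vf_N-f_N\|_1\to0$ as $v\to0$. Products, conjugates and variable translates of admissible functions are admissible. Let $I$ be a variable interval of integers with $|I|\to\infty$, and let $\CP$ be a finite family of variable maps $\Z\to\R^k\times Z$. Put
\[
\Lambda_I(f;\CP)=\sup_{(f_p)\text{ admissible}}\ \lim\ \E_{n\in I}\Big|\int f\prod_{p\in\CP}S^{p(n)}f_p\Big|.
\]
This quantity does not change if we add to some $p$ a variable constant, or an error that is uniformly $o(1)$ outside $o(|I|)$ points of $I$. Two members of $\CP$ that differ in this way can be merged.

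\section{Seminorm estimates for almost linear sequences}\label{S:lin}

We begin with the van der Corput step, written so that $f$ does not move.

\begin{lemma}[van der Corput step]\label{L:vdC}
Let $p_*\in\CP$, and let $q=o(|I|)$ be a variable positive integer. For $h=mq$, put $p^h=p(\cdot+h)-\partial_hp_*$, so that $0^h=-\partial_hp_*$. Then
\[
\Lambda_I(f;\CP)^2\leq2\,\Eb_m\ \sup_{(f_p)}\ \lim\ \E_{n\in I}\Big|\int f\cdot S^{0^h(n)}\bar f\prod_{p\neq p_*}S^{p(n)}f_p\cdot S^{p^h(n)}\bar f_p\Big|.
\]
\end{lemma}

\begin{proof}
For suitable unimodular $c_n$, the average defining $\Lambda_I$ equals $\int f_{p_*}\E_{n\in I}u_n$, where $u_n=c_nS^{-p_*(n)}(f\prod_{p\neq p_*}S^{p(n)}f_p)$. For fixed $M$, replace $u_n$ by $\E_{m\in[M]}u_{n+mq}$, at a cost of $o(1)$. By the Cauchy--Schwarz inequality, the square of the average is at most
\[
\frac1M+2\E_{m\in[M]}\E_{n\in I}\Big|\int u_n\overline{u_{n+mq}}\Big|+o(1).
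\]
Compose the last integral with $S^{p_*(n)}$, and let $M\to\infty$ after taking the limit in $N$.
\end{proof}

Call $p$ \emph{almost linear with direction $w$} if $q\,\partial_1p\to w$ uniformly on $I$, for some variable positive integer $q=o(|I|)$. Such maps can be removed in the presence of arbitrary other maps.

\begin{lemma}[Removing almost linear maps]\label{L:lin}
Let $p_1,\dots,p_t$ be almost linear with directions $w_1,\dots,w_t$. Let $\CR$ be a finite family of variable maps, and let $K\neq\emptyset$. Suppose that $\Lambda_I(f;\CR')\lesssim\nn f_K$ for all $f$ and all families $\CR'$ of at most $2^t|\CR|$ maps $r(\cdot+h)$ with $r\in\CR$ and $h=o(|I|)$. Then
\[
\Lambda_I(f;\{p_1,\dots,p_t\}\cup\CR)\lesssim\nn f_{K,w_1,\dots,w_t}.
\]
The constant depends only on $t$ and on the constant in the hypothesis. For $\CR=\emptyset$ the hypothesis always holds.
\end{lemma}

\begin{proof}
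We induct on $t$. Reorder so that $q_t$ is the smallest of the integers $q_j$ attached to the $p_j$, and apply Lemma \ref{L:vdC} with $p_*=p_t$ and $q=q_t$. For $h=mq_t$ we have $\partial_hp_j=m(q_t/q_j)w_j+o(1)$ outside $o(|I|)$ points. Thus $p_j^h$ merges with $p_j$, the map $r^h$ may be replaced by $r(\cdot+h)$, and $f\cdot S^{0^h(n)}\bar f\to\Delta_{-mw_t}f$ in $L^1$. By induction, the $m$-th term in Lemma \ref{L:vdC} is $\lesssim\nn{\Delta_{-mw_t}f}_{K,w_1,\dots,w_{t-1}}$. Now use \eqref{E:easy}.
\end{proof}

\section{Concatenation in one parameter}

The next lemma is the only concatenation result that we need.

\begin{lemma}[Concatenation along a progression]\label{L:concat}
For $r\geq1$, all $u_1,\dots,u_r,w\in\R^k$ and every list $K$,
\[
\Eb_n\nn f_{K,\,u_1+nw,\dots,u_r+nw}\lesssim\nn f_{K,\,w^{2^r}},
\]
with a constant depending only on $r$ and $|K|$.
\end{lemma}

\begin{proof}
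Replacing $f$ by $f_K$, we may assume that $K=\emptyset$. Fix $M\in\N$ and apply \eqref{E:finite} in each of the $r$ directions. Since $|\int\Delta_{v_1}\cdots\Delta_{v_r}f|$ does not depend on the signs of the $v_i$, we get
\[
\bx f_{u_1+nw,\dots,u_r+nw}\leq\frac rM+2^r\E_{m\in[M]^r}\Big|\int\Delta_{m_1(u_1+nw)}\cdots\Delta_{m_r(u_r+nw)}f\Big|.
\]
Now fix $m$ and average over $n$. The integrand is $f\prod_{\eps\neq0}S^{n(\eps\cdot m)w}f_\eps$, where the $f_\eps$ do not depend on $n$ and $1\leq\eps\cdot m\leq rM$. By Lemma \ref{L:lin} and \eqref{E:easy},
\[
\Eb_n\Big|\int f\prod_{\eps\neq0}S^{n(\eps\cdot m)w}f_\eps\Big|\lesssim\nn f_{w,\,((\eps\cdot m)w)_{\eps\neq0}}\leq rM\nn f_{w^{2^r}}.
\]
So $\delta=\Eb_n\bx f_{u_1+nw,\dots,u_r+nw}$ satisfies $\delta\leq r/M+C(M\nn f_{w^{2^r}})^{1/C}$ with $C=C(r)$. If $\delta>0$, take $M=\lceil2r/\delta\rceil$.
\end{proof}

\section{PET for variable polynomials}

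\subsection{The induction scheme}
We phrase the termination of PET as a game.

\begin{lemma}[PET terminates]\label{L:game}
Let $\rho$ be an ultrametric with values in $\{0,\dots,D\}$, and consider a set of $\ell$ points, one of which is marked. In a move, we delete an unmarked point $p_*$. For each remaining point $p$, an opponent may then add one point $p'$ with $\rho(p,p')<\rho(p,p_*)$. We can delete all unmarked points in $O_{D,\ell}(1)$ moves.
\end{lemma}

\begin{proof}
We show by induction on $r$ that any closed ball $B$ of radius $r$ can be cleared of unmarked points by deleting only points of $B$. The number of moves will be bounded in terms of $r$ and the number of points in $B$. The case $r=0$ is clear.

For $r\geq1$, split $B$ into balls of radius $r-1$. Let $p_*\in B$. If $p\notin B$, then $p'\notin B$. If $p\in B$, then $p'$ lies in the same small ball as $p$. So empty small balls stay empty, and the number of points in $B$ at most doubles at each move. Clear the small balls in turn, leaving the one with the marked point until last.
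\end{proof}

\subsection{The estimate}
The following notion records all we need to know about a polynomial.

\begin{definition}[Direction]\label{D:dir}
A variable polynomial $p$ has \emph{direction} $w\in\R^k\setminus\{0\}$ on $I$ if $e=\deg\pi p\geq1$ and $q^e(\pi p)^{(e)}\to w$ for some variable positive integer $q=o(|I|)$. We call $q$ its \emph{scale}.
\end{definition}

\begin{proposition}[Estimate for variable polynomials]\label{P:poly}
If $p_1,\dots,p_\ell$ are variable polynomials of degree at most $d$ with directions $w_1,\dots,w_\ell$, then
\[
\Lambda_I(f;p_1,\dots,p_\ell)\lesssim\nn f_{w_1^s,\dots,w_\ell^s},
\]
where $s$ and the constant depend only on $d$ and $\ell$.
\end{proposition}

\begin{proof}
Consider variable polynomials modulo constants. Put $\rho(p)=\deg p$ if $\pi p$ is constant, and $\rho(p)=d+\deg\pi p$ otherwise. Then $\rho(p-p')$ is an ultrametric, and $\partial_h$ lowers every positive value of $\rho$. Since $p^h-p=\partial_h(p-p_*)$, Lemma \ref{L:vdC} performs a move of Lemma \ref{L:game} on $\{0,p_1,\dots,p_\ell\}$, with $0$ marked.

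We induct on the number of moves needed to win, allowing $s$ and the constant to depend on this number and on $\ell$. When only $0$ is left, we use $|\int f|\leq\nn f_K$. Otherwise, let $p_*$ be the first point to be deleted. Let $w$ be its direction, $q$ its scale and $e=\deg\pi p_*$. Apply Lemma \ref{L:vdC} with this $q$, so that $h=mq$.

\step{Case 1: $e=1$.} Each $p_j^h$ has direction $w_j$. As $f$ is $Z$-invariant, $f\cdot S^{0^h(n)}\bar f\to\Delta_{-mw}f$ in $L^1$, so the point $0^h$ need not be added. By induction, the $m$-th term is $\lesssim\nn{\Delta_{-mw}f}_{w_1^s,\dots,w_\ell^s}$, and \eqref{E:easy} completes the proof.

\step{Case 2: $e\geq2$.} The polynomial $\pi0^h$ has degree $e-1$, and its derivative of that order is $-mq(\pi p_*)^{(e)}$. So $0^h$ has direction $-mw$ and scale $q$. Next, let $p_j\neq p_*$ have scale $q_j$, and put $e_j=\deg\pi p_j$. Comparing leading terms in $p_j^h=p_j(\cdot+h)+0^h$, we find that $p_j^h$ has direction
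\[
\begin{cases}
w_j\text{ with scale }q_j,&\text{if }e_j>e-1,\text{ or if }e_j=e-1\text{ and }q_j/q\to0;\\
-mw\text{ with scale }q,&\text{if }e_j<e-1;\\
\lambda^{e-1}w_j-mw\text{ with scale }q,&\text{if }e_j=e-1\text{ and }q/q_j\to\lambda<\infty.
\end{cases}
\]
In the last line we discard the one possible $m$ for which the vector vanishes. Which line applies does not depend on $m$. By induction, the $m$-th term is therefore
\[
\lesssim\nn f_{w_1^s,\dots,w_\ell^s,\,u_1-mw,\dots,u_r-mw},
\]
where $r\leq s\ell$ and the $u_i$ do not depend on $m$. Since $w$ is one of the $w_j$, Lemma \ref{L:concat} completes the proof.
\end{proof}

\section{Seminorm estimates for general Hardy sequences}\label{S:Hardy}

We first prove the estimate for flows.

\begin{proposition}[Estimate for flows]\label{P:flow}
Let $b_1,\dots,b_\ell$ be linear combinations of $\CQ$ with coefficients in $\R^k\times Z$. Suppose that each $j$ satisfies one of the following:
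\begin{enumerate}
\item the leading generator of $\pi b_j$ is fast;
\item $b_j=\pi b_j$, and its leading generator is slow and grows faster than $\log$.
\end{enumerate}
Then, with $\gamma_j=\lc(\pi b_j)$,
\[
\Lambda_{[N]}(f;b_1,\dots,b_\ell)\lesssim\nn f_{\gamma_1^s,\dots,\gamma_\ell^s},
\]
where $s$ and the constant depend only on $\ell$ and $\CQ$.
\end{proposition}

\begin{proof}
Choose $\theta\in(0,1)$ such that $c/(1-\theta)$ is a noninteger larger than $d+1$ whenever $c$ is the fractional degree of a fast $g_i$.

\step{Step 1: Removing the slow iterates.} By \eqref{E:Hardy}, we can choose $x^\theta\prec L(x)\prec x$ such that $L(x)g'(x)\to\infty$ for each slow generator $g\succ\log$. Partition $\N$ into consecutive intervals $(x,x+L(x)]$. By the pigeonhole principle, it suffices to bound $\Lambda_I$ for a variable interval $I$ of this form with $x\to\infty$.

If $b_j$ is of type (2), with leading generator $g$, then $b_j'=(\gamma_j+o(1))g'(x)$ on $I$. So $b_j$ is almost linear with direction $\gamma_j$, as we see by taking $q=\lceil1/g'(x)\rceil$. By Lemma \ref{L:lin}, it remains to treat families of at most $2^\ell\ell$ maps $b_j(\cdot+h)$ with $b_j$ of type (1) and $h=o(x)$.

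\step{Step 2: Taylor expansion.} By the pigeonhole principle again, we may replace $I$ by a variable subinterval of length $\fl{x^\theta}$. Let $g$ be the leading generator of $\pi b_j$. If $g$ is a monomial, let $r$ be its degree. Otherwise let $r=\fl{c/(1-\theta)}>d$, where $c$ is the fractional degree of $g$. By \eqref{E:Hardy} and the order of the generators, uniformly for $t=x+o(x)$,
\[
(\pi b_j)^{(r+1)}(t)\,x^{\theta(r+1)}\to0,\qquad(\pi b_j)^{(r)}(t)=(\gamma_j+o(1))g^{(r)}(x).
\]
Thus $\pi b_j(\cdot+h)$ differs by $o(1)$ on $I$ from its Taylor polynomial of degree $r$. In the same way, the $Z$-component of $b_j(\cdot+h)$ differs by $o(1)$ from a polynomial of degree $O_\CQ(1)$.

If $g=t^r$, the resulting polynomial has direction $r!\gamma_j$ and scale $1$. Otherwise put $q=\lceil|g^{(r)}(x)|^{-1/r}\rceil=x^{1-c/r+o(1)}$. Then $q\to\infty$ and $q=o(x^\theta)$, so the polynomial has direction $\pm\gamma_j$ and scale $q$. Apply Proposition \ref{P:poly}, and remove the factorials by \eqref{E:easy}.
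\end{proof}

\begin{proof}[Proof of Theorem \ref{T:box}]
Consider the suspension flow on $X\times[0,1)^k$,
\[
S^v(x,\omega)=(T^{\fl{v+\omega}}x,\{v+\omega\}).
\]
Given $1$-bounded $f_0,\dots,f_\ell$, put $\tilde f_0=f_0\otimes1_{[0,1/2)^k}$ and $\tilde f_j=f_j\otimes1$ for $j\geq1$. These functions satisfy $\|S^v\tilde f_j-\tilde f_j\|_1\ll_k|v|$. For each $v$ there is $\xi\in\{0,1/2\}^k$ such that $\fl{v-\xi+\omega}=\fl v$ for all $\omega\in[0,1/2)^k$. Hence
\begin{equation}\label{E:susp}
\Big|\int f_0\prod_{j=1}^\ell T^{\fl{\ba_j(n)}}f_j\Big|\leq2^k\sum_{\xi_1,\dots,\xi_\ell\in\{0,1/2\}^k}\Big|\int\tilde f_0\prod_{j=1}^\ell S^{\ba_j(n)}S^{-\xi_j}\tilde f_j\Big|.
\end{equation}
For each $N$, choose $f_2,\dots,f_\ell$ and $(c_n)$ that nearly attain the suprema in the theorem, and let $f_0$ be the conjugate of \eqref{E:avg}. The squared norm of \eqref{E:avg} is at most the average of \eqref{E:susp} over $n$. Compose the integrals on the right with $S^{-\ba_1(n)}$ and apply Proposition \ref{P:flow} to the maps $\ba_j-\ba_1$, $j\neq1$. We find that the upper limit in the theorem is $\lesssim\nn{\tilde f_1}_{\gamma_0^s,\gamma_2^s,\dots,\gamma_\ell^s}$, with an exponent independent of $k$.

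It remains to check that $\nn{\tilde f_1}_{w_1,\dots,w_r}\ll_{k,r}\nn{f_1}^+_{w_1,\dots,w_r}$ for any vectors $w_i$. Let $m_i^0,m_i^1$ range over $[-M_i,M_i]$. We have $\fl{\omega+\sum_im_i^{\eps_i}w_i}=\sum_i\fl{m_i^{\eps_i}w_i}+z_\eps$ with $z_\eps\in\{0,\dots,r\}^k$. So \eqref{E:finite} gives
\[
\bx{\tilde f_1}_{w_1,\dots,w_r}\leq\sum_{(z_\eps)}\Big(\E_{m^0,m^1}\Big|\int\prod_\eps\CC^{|\eps|}T^{\sum_i\fl{m_i^{\eps_i}w_i}}T^{z_\eps}f_1\Big|^2\Big)^{1/2}.
\]
Write the squared integral as an integral over $X\times X$. Apply the Gowers--Cauchy--Schwarz inequality for finite averages in the variables $m_i$, and then H\"older's inequality. This removes the shifts $z_\eps$, and bounds the bracket by the corresponding truncation of \eqref{E:plus}.
\end{proof}

\section{From box seminorms to Host--Kra seminorms}\label{S:HK}

\subsection{Regular functions and dual functions}
In this section $S$ is an $\R^k$-flow. A function is \emph{regular} if it is $1$-bounded and $\|S^vf-f\|_1\leq\kappa|v|$ for all $v$. Implied constants may depend on $\kappa$, but the lists of subgroups will not. Translates, averages and weak limits preserve $\kappa$, and under products the constants add. For regular $f$ and $K\neq\emptyset$,
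\begin{equation}\label{E:line}
\nn f_{K,\R w}\leq\nn f_{K,w}\lesssim\nn f_{K,\R w},
\end{equation}
with a constant that also depends on $|w|$ and $|K|$. The first inequality follows from \eqref{E:finite}. For the second, $t\mapsto\bx{\Delta_{tw}f}_K$ is nonnegative and Lipschitz, so its integral over $[m,m+1]$ is $\gg\bx{\Delta_{mw}f}_K^2$.

The \emph{dual function} of $g$ along $w$ of level $s$ is
\[
\CD_{s,w}g=\lim_{R\to\infty}\E_{h\in[0,R]^s}\prod_{\eps\in\{0,1\}^s\setminus\{0\}}\CC^{|\eps|}S^{(\eps\cdot h)w}g .
\]
The limit exists in $L^2$ and is unchanged under $w\mapsto-w$. This follows from the convergence of cubic averages \cite[Theorem 1.2]{HK05}, after splitting $h$ into integer and fractional parts. We have $\int g\,\CD_{s,w}g=\bx g_{(\R w)^s}$, and $\CD_{1,w}g$ is $\R w$-invariant. We only take dual functions of regular functions.

Fix pairwise independent linear combinations $a_1,\dots,a_\ell$ of $\CQ$ with $\lc(a_i)=1$. A \emph{configuration} $(A,v,J)$ consists of a nonempty set $A\subseteq[\ell]$, nonzero vectors $v_1,\dots,v_\ell$ and an integer $J\geq0$. Regular functions $f_1,\dots,f_\ell$ \emph{fit} it if, for each $i\notin A$, the function $f_i$ is a product of at most $J$ dual functions along $v_i$ of level at most $J$. Put
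\[
\Theta(f_1,\dots,f_\ell)=\limsup_{N\to\infty}\sup_{|c_n|\leq1}\Big\|\E_{n\in[N]}c_n\prod_{i=1}^\ell S^{a_i(n)v_i}f_i\Big\|_2 .
\]
A list $K$ \emph{controls} the configuration at $j\in A$ if $\Theta\lesssim\nn{f_j}_K$ for all flows and all tuples that fit. Let $A^*$ be the set of those $i\in A$ whose leading generator comes last among the $a_i$ with $i\in A$.

\begin{proposition}[Initial control]\label{P:init}
For $j\in A^*$, the configuration is controlled at $j$ by a list made of copies of $\R v_j$ and of the lines $\R(v_j-v_i)$ with $i\in A^*$, $v_i\neq v_j$.
\end{proposition}

\begin{proof}
Write the squared norm as $\E_nc_n\int f_0\prod_iS^{a_i(n)v_i}f_i$, where $f_0$ is the conjugate of the average and hence regular. Compose with $S^{-a_j(n)v_j}$.

Suppose first that there are no dual functions. The iterates are $-a_jv_j$ and $a_iv_i-a_jv_j$ for $i\in A\setminus\{j\}$. By pairwise independence they grow faster than $\log$, and their leading coefficients span lines of the stated kind. Proposition \ref{P:flow} and \eqref{E:line} give the claim.

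Now allow dual functions, and suppose that $a_j$ has a fast leading generator. We move them to an auxiliary space, in the spirit of \cite[Proposition 6.1]{Fr15}. Let $\CD_{s,v_i}g$ be a factor of $f_i$, $i\notin A$. Let $\R^s$, with basis $z_1,\dots,z_s$, act by translations on $\Omega=\prod_{R\in\N}(\R/R\Z)^s$. Choose a variable integer $R$ with $\max_{n\leq N}|a_i(n)|=o(R)$, and let $h\in[0,R)^s$ be the $R$-th coordinate on $\Omega$. For $l\in[s]$, define an admissible function on $X\times\Omega$ by
\[
u_l=\prod_{\eps:\ \text{the first $1$ of $\eps$ is at }l}\CC^{|\eps|}S^{(\eps\cdot h)v_i}g .
\]
Adding $a$ to $h_l$ translates each factor of $u_l$ by $av_i$, except on a set of measure at most $|a|/R$. Therefore, in $L^1(X)$ and uniformly for $n\leq N$,
\[
S^{a_i(n)v_i}\CD_{s,v_i}g=\int_\Omega\prod_{l=1}^sS^{a_i(n)z_l}u_l+o(1).
\]
Do this for every dual factor, each with its own space, and let $Z$ be the product of the groups $\R^s$. The new iterates $a_iz_l-a_jv_j$ project to $-a_jv_j$, so they are of type (1) in Proposition \ref{P:flow}. As $f_j$ is $Z$-invariant, we conclude as before.

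The case of a slow leading generator is treated in Appendix \ref{A}.
\end{proof}

\subsection{Seminorm smoothing}
The next lemma is a form of the dual--difference interchange \cite{PP24}. It covers both the ping and the pong step of \cite{FK25}; He and Shao \cite{HS26} organize these steps similarly over finite fields.

\begin{lemma}[Transfer of control]\label{L:transfer}
Let $K$ be a list of $r\geq0$ lines, and suppose that $(K,(\R w)^s)$ controls $(A,v,J)$ at $j$. Let $i\in A\setminus\{j\}$ and $J'=2^r(J+s)$. Suppose that $\Theta(f_1',\dots,f_\ell')\lesssim\nn{f_i'}_{K'}$ for all tuples fitting $(A,v,J')$ in which $f_j'$ is a product of $2^r$ dual functions along $w$ of level $s$. Then $(K,K')$ controls $(A,v,J)$ at $i$.
\end{lemma}

\begin{proof}
Along a subsequence of $N$, we have $\Theta^2=\lim\int f_j\E_{n\in[N]}F_n$, where
\[
F_n=c_nS^{-a_j(n)v_j}\Big(f_0\prod_{t\neq j}S^{a_t(n)v_t}f_t\Big),
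\]
and the weights and the regular function $f_0$ depend on $N$. We may assume that $\E_nF_n$ converges weakly to a regular function $F$. Then $\Theta^2\leq\|F\|_2$. Also, $\|F\|_2^2$ is at most the value of $\Theta$ with $\bar F$ in place of $f_j$. Hence $\Theta\lesssim\bx F_{K,(\R w)^s}$.

Let $h=(h_1,\dots,h_r)$ range over a product of bounded intervals in the lines of $K$. Put $\Delta_h=\Delta_{h_1}\cdots\Delta_{h_r}$ and $u_h=\CD_{s,w}\Delta_hF$, so that
\[
\delta:=\E_h\bx{\Delta_hF}_{(\R w)^s}=\E_h\int u_h\,\Delta_hF .
\]
In $\Delta_hF$, expand the factor shifted by $h_1+\dots+h_r$ using the definition of $F$. Each other factor is independent of some $h_l$, so they are all removed by one Cauchy--Schwarz inequality in each $h_l$. This gives
\[
\delta^{2^r}\leq\limsup_N\E_{h,h'}\E_{n\in[N]}\Big|\int U_{h,h'}\,\Delta_{h'-h}F_n\Big|,
\]
where $U_{h,h'}$ is a product of $2^r$ translates of functions $u_{h''}$ and their conjugates. By Fatou's lemma, the right side is at most $\E_{h,h'}\Theta(f_1',\dots,f_\ell')$, with $f_j'=U_{h,h'}$ and $f_t'=\Delta_{h'-h}f_t$ for $t\neq j$. By hypothesis, $\delta\lesssim\E_{h,h'}\bx{\Delta_{h'-h}f_i}_{K'}$. Letting the intervals grow, we get $\bx F_{K,(\R w)^s}\lesssim\bx{f_i}_{K,K'}$.
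\end{proof}

\begin{proposition}[Control along one line]\label{P:smooth}
Every configuration is controlled at every $j\in A$ by $(\R v_j)^s$ for some $s$.
\end{proposition}

\begin{proof}
We induct on $|A|$ and, for fixed $A$, downwards on the number of pairs $(i,i')\in A^*\times A^*$ with $v_i=v_{i'}$. Choose $j\in A^*$ such that $v_j$ is a least frequent value among the $v_i$, $i\in A^*$. Start with the list given by Proposition \ref{P:init}. Suppose that it has the form $(K,\R(v_j-v_i))$ with $i\in A^*$ and $v_i\neq v_j$.

If $f_j'$ is invariant under $\R(v_j-v_i)$, we may replace $v_j$ by $v_i$ without changing $\Theta$. By the choice of $j$, this increases the number of equal pairs. So the induction hypothesis and Lemma \ref{L:transfer} show that some $(K,(\R v_i)^s)$ controls the configuration at $i$.

If $f_i'$ is a product of dual functions along $v_i$, we may remove $i$ from $A$. So the induction hypothesis and Lemma \ref{L:transfer} show that some $(K,(\R v_j)^{s'})$ controls the configuration at $j$.

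Repeating these two steps, we replace every line of the list by copies of $\R v_j$. This proves the claim at $j$. For any other $i\in A$, apply Lemma \ref{L:transfer} with $K=\emptyset$ and the induction hypothesis for $A\setminus\{j\}$.
\end{proof}

If $a_i$ has a fast leading generator, this proof of control at $i$ never invokes the slow case of Proposition \ref{P:init}.

\begin{proof}[Proof of Theorem \ref{T:HK}]
Up to a convergent function, which we may drop in the flow, $a_j=\lambda_j\hat a_j$ with $\hat a_j$ in the span of $\CQ$ and $\lc(\hat a_j)=1$. Let $e_1,\dots,e_\ell$ be the standard basis of $\R^\ell$. Use \eqref{E:susp}, and then Proposition \ref{P:smooth} for the $\hat a_j$ with $A=[\ell]$ and $v_j=\lambda_je_j$. For each $j$, the upper limit in the theorem is
$\lesssim\nn{\tilde f_j}_{(\R e_j)^s}\leq\nn{\tilde f_j}_{e_j^s}=\nn{f_j}_{s,T_j}$.
\end{proof}

\appendix
\section{Removing dual functions next to slow iterates}\label{A}

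It remains to prove Proposition \ref{P:init} when $a_j$ has a slow leading generator. The dual functions must now be removed with shifts of length $N^{1-o(1)}$.

In \cite[Proposition 6.3]{DKKST} this is done using \cite[Lemma 5.2]{DKKST}, but that lemma fails for such long shifts. In its notation, take $T(x,y)=(x,y+x)$ on the torus and
\[
\CD(n)=e^{-2\pi i(y+nx)},\quad b(t)=t^{3/2},\quad A(n)=e^{2\pi i\fl{b(n)}x},\quad n_0=2sN,\quad K=\fl{N/\log N}.
\]
The left side of the lemma equals $1$. For most shifts, the products on the right are distinct characters as $n$ varies, so the right side tends to $0$. We use the following substitute.

\subsection{The statement}
All nilmanifolds $G/\Gamma$ have $G$ connected and simply connected. We use a classical theorem \cite{AGH63,L05}. The orbit of $g\Gamma$ under a connected abelian subgroup $U$ is equidistributed in $gH\Gamma$, where $H$ is the smallest connected rational subgroup containing $g^{-1}Ug$. Moreover, $H=G$ if and only if $U$ has dense image in the torus $G/[G,G]\Gamma$.

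An \emph{$s$-step nilfunction} is a uniform limit of functions $t\mapsto F(\exp(tY)\Gamma)$, with $F$ continuous and $G$ of step at most $s$. For $\varphi:\R\to\mathbb C$, put $\CD_s\varphi(t)=\lim_R\E_{h\in[0,R]^s}\prod_{\eps\neq0}\CC^{|\eps|}\varphi(t+\eps\cdot h)$. Functions on $[0,1]$ are extended by zero, and $\|\cdot\|_{U^r}$ is the Gowers norm on $\R$. Let $y,L$ be variable integers with $L\to\infty$ and $L=o(y)$.

\begin{proposition}[Anti-uniformity on short intervals]\label{P:anti}
Given $b_1,\dots,b_J\in\CH$ and $s\in\N$, there are $r$ and $C$ with the following property. Let $\psi(n)=\prod_i\CD_{s_i}\varphi_i(b_i(n))$, where $s_i\leq s$ and the $\varphi_i$ are $1$-bounded $s$-step nilfunctions. Then for all such $y,L$ and all $c\in L^\infty[0,1]$,
\[
\lim\Big|\int_0^1c(\tau)\,\psi(\fl{y+\tau L})\,d\tau\Big|\leq C\|c\|_{U^r}.
\]
\end{proposition}

\subsection{Tame curves}
For related equidistribution results, see \cite{PS21,R23,Ts24}. Let $E\subset\CH$ be a finite-dimensional space. A variable function is \emph{$E$-tame} if it is a combination of a basis of $E$ with variable scalar or vector coefficients of size $y^{O(1)}$. It is \emph{tame} if this holds for some $E$. We view it as a function of $\tau\in[0,1]$ through $t=y+\tau L$.

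\begin{lemma}\label{L:tame}
If $\phi$ is $E$-tame and $\sup|\phi|=O(B)$ for a variable $B\geq1$, then $\phi/B$ converges uniformly to a polynomial in $\tau$ of degree less than $\dim E$.
\end{lemma}

\begin{proof}
Take a basis $h_1\prec\dots\prec h_D$ of $E$. We may discard the elements that decay faster than every power of $t$. The operator $\phi\mapsto h_1(\phi/h_1)'=\phi'+O(1/t)\phi$ kills $h_1$. By L'H\^opital's rule, it maps $h_2,\dots,h_D$ to functions of strictly increasing growth, each lying between two powers of $t$. Iterating, we get $\phi_0=\phi,\phi_1,\dots,\phi_D=0$ with $\phi_i'=\phi_{i+1}+O(1/t)\phi_i$.

The functions $\Phi_i(\tau)=L^i\phi_i(y+\tau L)$ therefore solve the linear system $\Phi_i'=\Phi_{i+1}+o(1)\Phi_i$. Let $B'=\max_i|\Phi_i(0)|$, which we may assume nonzero. By continuous dependence on the coefficients and initial data, $\Phi_0/B'$ converges uniformly to a nonzero polynomial of degree less than $D$. So $B'=O(B)$, and the lemma follows.
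\end{proof}

A \emph{horizontal character} is a continuous homomorphism $\eta:G\to\R$ with $\eta(\Gamma)\subseteq\Z$.

\begin{lemma}[Equidistribution criterion]\label{L:equi}
Let $\phi$ be a variable curve in $G$ with $\log\phi$ tame. Suppose that the oscillation of $\eta\circ\phi$ on $[0,1]$ tends to infinity for every horizontal character $\eta\neq0$. Then the law of $(\tau,\phi(\tau)\Gamma)$ converges to the product of Lebesgue measure and Haar measure.
\end{lemma}

\begin{proof}
We induct on $\dim G$, the trivial group being the base case. Write the limit law as $\int\delta_\tau\otimes\lambda_\tau\,d\tau$. By induction, for almost every $\tau$, the measure $\lambda_\tau$ projects to Haar measure modulo every nontrivial connected rational normal subgroup.

We find an invariance along the tangent direction, as in \cite{Sh09}. The function $Y=\frac{d\phi}{d\tau}\phi^{-1}$ is tame, and $B=\sup|Y|\to\infty$ by hypothesis. By Lemma \ref{L:tame}, $Y/B$ tends to a nonzero polynomial $\bar Y$. For smooth $F$ we have $\frac1B\int_0^1\frac d{d\tau}F(\tau,\phi(\tau)\Gamma)\,d\tau\to0$. Hence, for almost every $\tau$, the measure $\lambda_\tau$ is invariant under the nontrivial group $U=\exp(\R\bar Y(\tau))$.

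Fix such a $\tau$. Let $H$ be the smallest connected rational subgroup containing all conjugates of $U$. It is normalized by $\Gamma$, hence normal. For each connected rational $H'\subsetneq H$, the set of $g$ with $g^{-1}Ug\subseteq H'$ is a proper algebraic subset of $G$. The union of these countably many sets is Haar null, and is invariant under the centre of $G$ and under right multiplication by $\Gamma$. Since $\lambda_\tau$ is Haar modulo the centre, this union is $\lambda_\tau$-null. So the $U$-orbit of $\lambda_\tau$-almost every point is equidistributed in its $H$-orbit, and $\lambda_\tau$ is $H$-invariant. As $\lambda_\tau$ is also Haar modulo $H$, it is Haar.
\end{proof}

\subsection{Proof of Proposition \ref{P:anti}}
Our constants will not depend on the nilmanifolds. So we may assume that $\varphi_i(t)=F_i(\exp(tY_i)\Gamma_i)$ with $F_i$ continuous and $1$-bounded. Passing to orbit closures, we may assume that these flows are minimal.

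\step{Step 1: A formula for dual functions.} Consider one factor, of level $s'$, and drop the index $i$. For $g\in G$ and $l\in[s']$, let $g^{[l]}\in G^{\{0,1\}^{s'}\setminus\{0\}}$ equal $g$ where $\eps_l=1$, and the identity elsewhere. These elements generate a connected rational subgroup $\CF$ normalized by the diagonal. Its abelianization is $(G/[G,G])^{s'}$, as one sees from the coordinates with $|\eps|=1$. So the flow $h\mapsto\prod_l\exp(h_lY)^{[l]}$ equidistributes $(z,\dots,z)$ in its $\CF$-orbit. Let $m_z$ be the Haar measure of that orbit; then $m_{gz}$ is the diagonal translate of $m_z$ by $g$. Thus $\CD_{s'}\varphi(t)$ is the value at $z=\exp(tY)\Gamma$ of the continuous function $z\mapsto\int\prod_{\eps\neq0}\CC^{|\eps|}F(z_\eps)\,dm_z(\bz)$.

Group the factors by the position of the first $1$ in $\eps$, and take the product over $i$. We obtain $\psi(n)=\Phi(u^{b(n)}\Gamma)$, where $G/\Gamma$ is now the product nilmanifold, $u:\R^J\to G$ is a homomorphism, $b=(b_1,\dots,b_J)$ and $\Phi$ is continuous. Moreover, for all $g$ and $z$,
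\begin{equation}\label{E:face}
\Phi(gz)=\int\prod_{l\leq Js}\Phi_l(\sigma_l(g)\bz)\,dm_z(\bz).
\end{equation}
Here the $\Phi_l$ are $1$-bounded, and the $\sigma_l$ are homomorphisms into a group $\CF$ of step at most $s$ that preserves $m_z$.

\step{Step 2: Polynomial curves.} Call a curve \emph{$D$-polynomial} if it is a finite product of curves $\exp(P(\tau)Y)$ with $P\in\R[\tau]$ and $\deg P\leq D$. We claim that for every such curve $\beta$ in $G$,
\begin{equation}\label{E:polycurve}
\Big|\int_0^1c(\tau)\Phi(\beta(\tau)z)\,d\tau\Big|\leq C\|c\|_{U^r},
\end{equation}
with $r$ and $C$ depending only on $D,J,s$.

Let $(\mathfrak f_i)$ be the lower central series of the Lie algebra of $\CF$. Let $\CR_e$ be the group of curves with logarithm in $\sum_i\R[\tau]_{\leq iD-e}\otimes\mathfrak f_i$. These groups decrease from $\CR_0$ to $\CR_{sD+1}=\{1\}$. They are normal in $\CR_0$, and shifts of $\tau$ act trivially on $\CR_e/\CR_{e+1}$. Let $\rho(p,p')$ be the least $i\geq0$ with $p'p^{-1}\in\CR_{sD+1-i}$. This is an ultrametric on $\CR_0$.

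By \eqref{E:face}, $\Phi(\beta(\tau)z)$ has the form $\int\prod_p\Phi_p(p(\tau)\bz)\,dm_z$, with at most $Js$ curves $p\in\CR_0$. Put $p^h(\tau)=p(\tau+h)p_*(\tau+h)^{-1}p_*(\tau)$. Removing $\Phi_{p_*}$ by the Cauchy--Schwarz inequality, we bound the square of the left side of \eqref{E:polycurve} by
\[
\int_{-1}^1\Big|\int c(\tau)\overline{c(\tau+h)}\int\prod_{p\neq p_*}\Phi_p(p(\tau)\bz)\,\overline{\Phi_p(p^h(\tau)\bz)}\,dm_z\,d\tau\Big|\,dh .
\]
With $\alpha=pp_*^{-1}$ we have $p^hp^{-1}=\alpha(\cdot+h)\alpha^{-1}$. So this is a move of Lemma \ref{L:game}, with any one curve marked. When a single curve is left, the integral over $\bz$ does not depend on $\tau$. Induction on the number of moves and H\"older's inequality give \eqref{E:polycurve}.

\step{Step 3: Passing to continuous time.} We use the lifting of Furstenberg and Leibman \cite{L05}. Fix $d\geq1$ with $b^{(d+1)}\to0$. Let $P$ be the group of maps $p:\R\to G$ with logarithm in $\sum_i\R[h]_{\leq id}\otimes\mathfrak g_i$, where $(\mathfrak g_i)$ is the lower central series. Let $\tilde G=P\rtimes\R$, with $(p,t)(p',t')=(p\cdot p'(\cdot+t),t+t')$. This group has step at most $s(d+1)$, and it has the lattice $\tilde\Gamma=\{p:p(\Z)\subseteq\Gamma\}\rtimes\Z$. Put $\chi(t)=1-\cos2\pi t$ and
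\[
\tilde\Phi((p,t)\tilde\Gamma)=\chi(t)\,\Phi(p(-\{t\})\Gamma),\qquad
\phi(t)=(p_t,t),\qquad p_t(h)=u^{\sum_{e\leq d}b^{(e)}(t)h^e/e!}.
\]
Then $\tilde\Phi$ is well defined and continuous, and $\tilde\Phi(\phi(t)\tilde\Gamma)=\chi(t)\psi(\fl t)+o(1)$ by Taylor's formula. Since $\chi$ has mean $1$ on each unit interval and $L\to\infty$, the limit in the proposition equals $\lim|\int_0^1c(\tau)\tilde\Phi(\phi(y+\tau L)\tilde\Gamma)\,d\tau|$.

\step{Step 4: Factorization.} Let $E$ be spanned by $1$, $t$ and the $b_i^{(e)}$ with $e\leq d$. Let $E^i$ be the span of $i$-fold products, and let $D=\dim E^{s(d+1)}$. Write $(\tilde{\mathfrak g}_i)$ for the lower central series of the Lie algebra of $\tilde G$. Consider the variable curves whose logarithm is a sum over $i$ of $E^i$-tame functions with values in $\tilde{\mathfrak g}_i$. By the Baker--Campbell--Hausdorff formula they form a group $\mathcal G$, which contains $\phi$. Multiplying $\phi$ on the right by a variable element of $\tilde\Gamma$ of size $y^{O(1)}$, we may assume that $\phi$ is bounded at $\tau=0$.

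Take a factorization $\phi=\beta\phi_1$ in $\mathcal G$ with two properties: $\beta$ takes values in $P$ and converges uniformly to a $D$-polynomial curve $\bar\beta$ in $P$; and $\phi_1$ takes values in a connected rational subgroup $H$. One such factorization has $\beta=1$ and $H=\tilde G$. Choose one with $\dim H$ minimal.

Suppose that $\eta\circ\phi_1$ has bounded oscillation for some horizontal character $\eta\neq0$ of $H$. Then $\eta\circ\phi_1$ is bounded. Let $i$ be maximal such that $d\eta$ is nonzero on $\mathfrak h\cap\tilde{\mathfrak g}_i$. Extending $d\eta$ to a linear form that kills $\tilde{\mathfrak g}_{i+1}$, we see that $\eta\circ\phi_1$ is $E^i$-tame. Choose $Y\in\mathfrak h\cap\tilde{\mathfrak g}_i$ tangent to $P$ with $d\eta(Y)=1$. For $i\geq2$, tangency is automatic. For $i=1$ it can be arranged, because the $\R$-coordinate of $\phi_1$ has oscillation $L$, so that $\eta$ is not a multiple of that coordinate. By Lemma \ref{L:tame}, we can move the factor $\exp((\eta\circ\phi_1)Y)$ from $\phi_1$ into $\beta$. This replaces $H$ by $\ker\eta$, contradicting minimality.

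So Lemma \ref{L:equi} applies to $\phi_1$ in $H$. The limit in the proposition is therefore the modulus of an average, over $\tilde z\in H\tilde\Gamma/\tilde\Gamma$, of $\int_0^1c(\tau)\tilde\Phi(\bar\beta(\tau)\tilde z)\,d\tau$. For $\tilde z=(p,t)\tilde\Gamma$ we have
\[
\tilde\Phi(\bar\beta(\tau)\tilde z)=\chi(t)\,\Phi\big(\bar\beta(\tau)(-\{t\})\cdot p(-\{t\})\Gamma\big).
\]
Evaluation at $-\{t\}$ is a homomorphism $P\to G$, so $\tau\mapsto\bar\beta(\tau)(-\{t\})$ is $D$-polynomial. Now apply \eqref{E:polycurve}.\qed

\subsection{Proof of Proposition \ref{P:init} in the slow case}
Put $\Psi(n)=\prod_{i\notin A}S^{a_i(n)v_i}f_i$ and $B(n)=\prod_{i\in A}S^{a_i(n)v_i}f_i$. Write $\hat F=F\otimes\bar F$. The Cauchy--Schwarz inequality removes the weights and gives
\[
\Theta^4\leq\limsup_{N\to\infty}\big\|\E_{n\in[N]}\hat\Psi(n)\hat B(n)\big\|_{L^1(\mu\times\mu)}.
\]

\step{Step 1: Approximation by nilfunctions.} We use the following form of the Host--Kra structure theorem \cite[Proposition 3.1]{CFH11}. Let $T$ be any measure-preserving transformation, let $g'$ be $1$-bounded and measurable with respect to the Host--Kra factor $\mathcal Z_s(T)$, and let $\lambda>0$. Then there is a $1$-bounded $g''$ with $\|g'-g''\|_1\leq\lambda$ such that $(g''(T^nx))_{n\in\N}$ is an $s$-step nilsequence for almost every $x$.

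Consider a factor $\CD_{s,v_i}g$ of $f_i$, $i\notin A$. Changing the signs of $a_i$ and $v_i$, we may assume that $a_i\to+\infty$. Take $T=S^{\lambda v_i}$ and $g'=\E(g\,|\,\mathcal Z_s(T))$. Then $g'$ is regular. Also $\CD_{s,v_i}g=\CD_{s,v_i}g'$, by \eqref{E:line} and the Gowers--Cauchy--Schwarz inequality.

Let $\varphi_x$ be the piecewise linear function with $\varphi_x(\lambda n)=g''(T^nx)$. On $[0,\infty)$ it is an $s$-step nilfunction. Indeed, a basic nilsequence can be written as $F(\exp(nY)\Gamma)$ with $G$ connected and simply connected \cite{L05}. Its interpolant is read off the flow $(\exp(tY)\Gamma,t)$ on $G/\Gamma\times\R/\Z$ by the continuous function
\[
(z,\omega)\mapsto(1-\omega)F(\exp(-\omega Y)z)+\omega F(\exp((1-\omega)Y)z),\qquad0\leq\omega\leq1.
\]
For each $t\geq0$, the function $x\mapsto\varphi_x(t)$ is within $O(\lambda)$ of $S^{tv_i}g'$ in $L^1$. Hence $x\mapsto\CD_s\varphi_x(t)$ is within $O(\lambda)$ of $S^{tv_i}\CD_{s,v_i}g$. So, up to an error $O(\lambda)$ in $L^1$ that is uniform in large $n$, the sequence $\hat\Psi(n)$ has the form in Proposition \ref{P:anti} at almost every point.

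\step{Step 2: Removing the dual functions.} Let $g$ now be the leading generator of $a_j$, and fix $M\geq1$. Partition $\N$ into intervals $[y,y+L)$ with $L=\lceil M/g'(y)\rceil$. By \eqref{E:Hardy}, $L\to\infty$ and $L=o(y)$. On such an interval, $a_i(y+\tau L)=a_i(y)+M\tau+o(1)$ for $i\in A^*$, while $a_i(y+\tau L)=a_i(y)+o(1)$ for $i\in A\setminus A^*$. Put $B_y(\tau)=\prod_{i\in A^*}S^{(a_i(y)+M\tau)v_i}f_i$. We claim that
\[
\big\|\E_{n\in[y,y+L)}\hat\Psi(n)\hat B(n)\big\|_1\leq C\int\|\hat B_y\|_{U^r}\,d(\mu\times\mu)+o_{y\to\infty}(1),
\]
where the Gowers norm is taken in $\tau\in[0,1]$. Indeed, $\hat B_y$ is within $O(M/Q)$ in $L^1$ of a function of $\tau$ with $Q$ equal steps. The $1$-bounded step functions of this kind form a compact set, so Proposition \ref{P:anti} holds uniformly over them. Apply it at almost every point and use bounded convergence. Then let $Q\to\infty$ and $\lambda\to0$; the constants $C$ and $r$ depend on neither, nor on $M$.

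Finally, apply H\"older's inequality, expand the Gowers norm and average over the intervals. This gives
\[
\Theta\lesssim\E_{h\in[-M,M]^r}\ \Eb_n\Big|\int\prod_{i\in A^*}S^{a_i(n)v_i}\Delta_{h_1v_i}\cdots\Delta_{h_rv_i}f_i\Big|.
\]
No dual functions remain. By the first case of Proposition \ref{P:init}, the inner average is $\lesssim\bx{\Delta_{h_1v_j}\cdots\Delta_{h_rv_j}f_j}_K$ for a list $K$ of the required kind. Letting $M\to\infty$, we obtain $\Theta\lesssim\nn{f_j}_{K,(\R v_j)^r}$.\qed

\end{document}
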